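\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}

\title{An elementary proof of spectral stability estimates for elliptic
operators under domain transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Barbatis and Lamberti on the
Hilbert--Schmidt stability of resolvent powers of Dirichlet and Neumann
elliptic operators under a transformation of the domain. The proof expands in
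two bases of eigenfunctions and applies the inequalities of Bessel and
H\"older. It removes a factor from the original estimate and gives an explicit
constant and an explicit range of powers. The estimates for eigenvalues and
eigenfunctions follow. The same expansion also gives a direct proof, with a
better exponent, of their estimate for domains with an outward cusp.
\end{abstract}

\vspace{11pt}
\noindent
{\bf Keywords:} elliptic operators, domain perturbation, Hilbert--Schmidt
norm, eigenfunction expansions, cusps.

\vspace{6pt}
\noindent
{\bf 2020 Mathematics Subject Classification:} 35J25, 35P15, 47A55, 47B10.

\section{Introduction}

Let $\phi$ and $\tilde\phi$ be bi-Lipschitz maps defined on a bounded domain
$\Omega\subset\R^N$. The uniformly elliptic expression
\begin{equation}\label{formal}
-{\rm div}\,(A(x)\nabla u)
\end{equation}
defines self-adjoint operators $L$ on $\phi(\Omega)$ and $\tilde L$ on
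$\tilde\phi(\Omega)$, both with Dirichlet or both with Neumann boundary
conditions. A change of variables turns them into unitarily equivalent
operators $H$ and $K$ on one weighted $L^2$ space over $\Omega$. The problem is
to compare $H$ and $K$ in terms of integral norms of the perturbation, with
constants that do not involve the Lipschitz constants of the two maps.

Building on Barbatis, Burenkov and Lamberti \cite{BBL}, Barbatis and Lamberti
proved the following in \cite[Theorem~5]{BL}. If the eigenfunctions and their
gradients have polynomially growing $L^{q_0}$ norms for some $q_0>2$, then for
large $k$ and $s$
\begin{equation}\label{old}
\|(K+1)^{-k}-(H+1)^{-k}\|_{\cC^2}\le
c\,[1+\delta_s(\phi,\tilde\phi)]\,\delta_q(\phi,\tilde\phi),
\qquad q=\frac{2q_0}{q_0-2}.
\end{equation}
Here $\cC^2$ is the Hilbert--Schmidt class and $\delta_q$ is the $L^q$ measure
of vicinity recalled in (\ref{vicinity}). Their proof, the only one we know,
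writes the difference of powers as telescoping sums. Into these it inserts two
five-term resolvent identities and an identity derived from Deift's
commutation formula, which brings in two more operators acting on vector
fields. The resulting terms are handled by polar decompositions, a lemma on
Hilbert--Schmidt norms and an interpolation estimate from \cite{BBL}. The last
of these produces the factor $1+\delta_s$.

In this paper we prove (\ref{old}) without any of these tools, and without the
factor $1+\delta_s$; see Theorem~\ref{main}. The squared Hilbert--Schmidt norm
is a double sum over pairs of eigenfunctions, one for each operator. We split
the sum according to which of the two eigenvalues is smaller. The eigenfunction
with the larger eigenvalue is summed out by Bessel's inequality, and the other
is estimated by H\"older's inequality. All that is needed about the operators
comes from testing the two eigenvalue equations against each other.

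The separate ingredients are known. The double sum goes back to Hoffman and
Wielandt \cite{HW}. It underlies Lipschitz estimates in $\cC^2$ for functions
of operators; see Kittaneh \cite{Ki} and the elementary proof of the
Birman--Solomyak theorem by Bach, ter Elst and Rehberg
\cite[Proposition~2.4]{BER}. Those estimates start from a Hilbert--Schmidt
bound on the difference of the operators or of their resolvents, which is not
available here. Our identities (\ref{id1}) and (\ref{id2}) are entrywise forms
of the Sylvester equations used in relative perturbation theory to bound the
rotation of eigenspaces; see Li \cite{Li}, Grubi\v{s}i\'c and Veseli\'c
\cite{GV}, and Grubi\v{s}i\'c, Truhar and Veseli\'c \cite{GTV}. Arrieta and
Barbatis \cite{AB} subtract weak formulations and apply H\"older's inequality
in a similar way for the Poisson problem. The intermediate operator $T^*ST$
and the use of orthonormal systems of gradients are taken from \cite{BBL,BL}.
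Our contribution is the combination of these ideas through the splitting just
described.

For completeness we also derive the estimates for eigenvalues and
eigenfunctions \cite[Theorems~6 and~8]{BL}, and we treat the truncated cusp of
\cite[Theorem~16]{BL}. For a cusp of exponent $\beta>1-N/15$, the rate obtained
there is any power less than $\frac12-\frac{5(1-\beta)}{N-1+\beta}$ of the
measure removed. We obtain the power $\frac12$ for every $\beta\in\,]0,1]$. No
estimate from \cite{BBL} or \cite{BL} is used in the proofs.

Section~\ref{setting} introduces the operators. Section~\ref{stability}
contains the proof of the main theorem, followed by its consequences for
eigenvalues and eigenfunctions. Section~\ref{cusps} deals with cusps.

\section{Elliptic operators and domain transformations}
\label{setting}

Let $\Omega\subset\R^N$ be bounded, open and connected. Let $A$ be a measurable
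real symmetric matrix function on $\R^N$ with $\theta^{-1}I\le A\le\theta I$
for some $\theta\ge1$. Given a bi-Lipschitz map $\phi$ of $\Omega$ onto a
domain $\phi(\Omega)\subset\R^N$, we denote by $L$ the self-adjoint operator
on $L^2(\phi(\Omega))$ with quadratic form
$\int A\nabla v\cdot\nabla\bar v\,dy$. The form domain is
$W^{1,2}_0(\phi(\Omega))$ in the Dirichlet case and $W^{1,2}(\phi(\Omega))$ in
the Neumann case. Put
\[
g=|\det\nabla\phi|,\qquad
a=(\nabla\phi)^{-1}(A\circ\phi)(\nabla\phi)^{-t},\qquad
\cH=L^2(\Omega,g\,dx).
\]
We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of
$\cH$ and of $\cH^N$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega,g\,dx)$.
Matrices carry the operator norm.

Let $\cV$ be $W^{1,2}_0(\Omega)$ or $W^{1,2}(\Omega)$, according to the
boundary condition, and let $Tu=a^{1/2}\nabla u$ for $u\in\cV$. If $M$ is a
bounded, symmetric, uniformly positive matrix function, then $T^*MT$ is the
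self-adjoint operator on $\cH$ with form $\ip{MTu}{Tv}$, $u,v\in\cV$. The
unitary map $v\mapsto v\circ\phi$ carries $L$ to $H=T^*T$.

Let $\tilde\phi$ be a second bi-Lipschitz map. With the same boundary
condition it gives $\tilde L$, $\tilde g$, $\tilde a$ and the operator
$\tilde H$ on $L^2(\Omega,\tilde g\,dx)$. Set
\[
w=(g/\tilde g)^{1/2},\qquad S=w^{-2}a^{-1/2}\tilde a\,a^{-1/2},\qquad
\hat H=T^*ST,\qquad K=w^{-1}\tilde Hw .
\]
Multiplication by $w$ is unitary from $\cH$ onto $L^2(\Omega,\tilde g\,dx)$, so
$K$ is unitarily equivalent to $\tilde L$. Both $\hat H$ and $\tilde H$ have
the form $\int_\Omega\tilde a\nabla u\cdot\nabla\bar v\,\tilde g\,dx$ on $\cV$,
the former with respect to $g\,dx$ and the latter with respect to
$\tilde g\,dx=w^{-2}g\,dx$. Hence $\tilde H=w^2\hat H$, and we have three
operators on $\cH$:
\[
H=T^*T,\qquad \hat H=T^*ST,\qquad K=w\hat Hw .
\]
In the Dirichlet case their kernels are trivial. In the Neumann case the
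kernels of $H$ and $\hat H$ are spanned by $1$, and that of $K$ by $w^{-1}$.

\section{Stability estimates}
\label{stability}

We keep the standing assumption of \cite{BL}: each of the operators
$E=H,\hat H,K$ has compact resolvent, and its eigenvalues
$\lambda_1[E]\le\lambda_2[E]\le\dots$, counted with multiplicity, satisfy
\begin{equation}\label{growth}
\lambda_n[E]\ge C_1n^{1/\alpha}\qquad\mbox{whenever }\lambda_n[E]\neq0,
\end{equation}
with fixed $\alpha,C_1>0$. We fix a corresponding orthonormal basis of
eigenfunctions $\psi_n[E]$.

\begin{definition}
Let $2<q_0\le\infty$ and $\gamma,C_2>0$. The operator $E$ has property
{\rm (P1)}, respectively {\rm (P2)}, if
\[
\|\psi_n[E]\|_{q_0}\le C_2\lambda_n[E]^{\gamma},\qquad\mbox{respectively}\qquad
\|\nabla\psi_n[E]\|_{q_0}\le C_2\lambda_n[E]^{\frac12+\gamma},
\]
whenever $\lambda_n[E]\ne0$.
\end{definition}

We define $q$ by $1/q+1/q_0=1/2$. The measure of vicinity of \cite{BL} is
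$\delta_q=\delta_q(\phi,\tilde\phi)=\delta_q^{(1)}+\delta_q^{(2)}$, where
\begin{equation}\label{vicinity}
\begin{split}
\delta_q^{(1)}&=\|w-1\|_q+\|w^{-1}-1\|_q,\\
\delta_q^{(2)}&=\|(S^{1/2}-S^{-1/2})a^{1/2}\|_q+\|(S-I)a^{1/2}\|_q .
\end{split}
\end{equation}

\begin{lemma}\label{split}
Let $E,E'$ be non-negative self-adjoint operators with orthonormal bases of
eigenvectors, $Eu_m=\lambda_mu_m$ and $E'v_n=\mu_nv_n$. For $u=u_m$ and
$\lambda=\lambda_m$ put
\[
\ell(u)=\bigg(\sum_{n:\ \mu_n>\lambda}\Big(1-\frac{\lambda}{\mu_n}\Big)^2
|\ip{u}{v_n}|^2\bigg)^{1/2},
\]
and define $\ell(v_n)$ by exchanging $E$ and $E'$. Then for all $k\in\N$
\begin{equation}\label{splitest}
\|(E+1)^{-k}-(E'+1)^{-k}\|_{\cC^2}^2\le
k^2\sum_m\frac{\ell(u_m)^2}{(\lambda_m+1)^{2k}}
+k^2\sum_n\frac{\ell(v_n)^2}{(\mu_n+1)^{2k}} .
\end{equation}
\end{lemma}
{\em Proof.} If $X,Y$ are bounded self-adjoint operators with $Xu_m=x_mu_m$ and
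$Yv_n=y_nv_n$, then Parseval's identity gives
\begin{equation}\label{double}
\|X-Y\|_{\cC^2}^2=\sum_{m,n}|\ip{(X-Y)u_m}{v_n}|^2
=\sum_{m,n}(x_m-y_n)^2|\ip{u_m}{v_n}|^2 .
\end{equation}
Take $x_m=(\lambda_m+1)^{-k}$ and $y_n=(\mu_n+1)^{-k}$. For
$0\le\lambda<\mu$, the inequality $1-t^k\le k(1-t)$ with
$t=(\lambda+1)/(\mu+1)\ge\lambda/\mu$ yields
\[
0<(\lambda+1)^{-k}-(\mu+1)^{-k}\le k(\lambda+1)^{-k}(1-\lambda/\mu).
\]
So the terms with $\lambda_m<\mu_n$ are bounded by the first sum in
(\ref{splitest}), and those with $\mu_n<\lambda_m$ by the second. The remaining
terms vanish. \hfill$\Box$

\begin{theorem}\label{main} {\bf (stability of resolvents)}
Let $H$ and $T^*ST$ have property {\rm (P2)}, and let $T^*ST$ and
$w^{-1}\tilde Hw$ have property {\rm (P1)}, all with parameters
$q_0,\gamma,C_2$. Then for every integer $k>\gamma+\alpha/2$
\begin{equation}\label{mainest}
\|(w^{-1}\tilde Hw+1)^{-k}-(H+1)^{-k}\|_{\cC^2}
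\le c_0\,\delta_q(\phi,\tilde\phi),
\end{equation}
where
\[
c_0^2=2k^2\Big(\kappa^2+C_2^2\sum_{n=1}^\infty
(C_1n^{1/\alpha})^{2\gamma-2k}\Big)<\infty .
\]
Here $\kappa=0$ in the Dirichlet case and $\kappa=|\phi(\Omega)|^{-1/q}$ in the
Neumann case.
\end{theorem}
{\em Proof.} We apply Lemma~\ref{split} to the pair $\{H,\hat H\}$, for which
we set $\delta=\delta_q^{(2)}$, and to the pair $\{\hat H,K\}$, for which we
set $\delta=\delta_q^{(1)}$. Let $E$ be either member of a pair and $E'$ the
other. It suffices to show that each basis eigenfunction $u$ of $E$, with
eigenvalue $\lambda$, satisfies
\begin{equation}\label{claim}
\ell(u)\le C_2\lambda^\gamma\delta\quad\mbox{if }\lambda>0,\qquad\qquad
\ell(u)\le\kappa\,\delta\quad\mbox{if }\lambda=0 .
\end{equation}
Indeed, by (\ref{claim}) and (\ref{growth}) the right-hand side of
(\ref{splitest}) is then at most $c_0^2\delta^2$, and (\ref{mainest}) follows
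from the triangle inequality. Below, $n$ ranges over the indices with
$\mu_n>\lambda$.

\medskip\noindent
{\em Step 1: the pair $\{H,\hat H\}$.} Here $E=T^*MT$ and $E'=T^*M'T$, with
$(M,M')=(I,S)$ or $(S,I)$. Let $\lambda>0$. The eigenvalue equations give
$\lambda\ip{u}{v_n}=\ip{MTu}{Tv_n}$ and $\mu_n\ip{u}{v_n}=\ip{M'Tu}{Tv_n}$.
Subtracting and dividing by $\mu_n$, we get
\begin{equation}\label{id1}
\Big(1-\frac{\lambda}{\mu_n}\Big)\ip{u}{v_n}=\mu_n^{-1/2}\ip{RTu}{e_n},
\end{equation}
where $R=(M')^{-1/2}(M'-M)$ and $e_n=\mu_n^{-1/2}(M')^{1/2}Tv_n$. The $e_n$ are
orthonormal in $\cH^N$, because $\ip{M'Tv_n}{Tv_j}=\mu_n\ip{v_n}{v_j}$. The
matrix $R$ equals $S^{1/2}-S^{-1/2}$ or $I-S$. Since $\mu_n>\lambda$, Bessel's
inequality, H\"older's inequality and (P2) give
\[
\ell(u)\le\lambda^{-1/2}\|RTu\|
\le\lambda^{-1/2}\|Ra^{1/2}\|_q\|\nabla u\|_{q_0}
\le C_2\lambda^\gamma\delta_q^{(2)} .
\]

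\medskip\noindent
{\em Step 2: the pair $\{\hat H,K\}$.} Here $E'=\rho E\rho$, with $\rho=w$ or
$\rho=w^{-1}$. Let $\lambda\ge0$. Then $E'(\rho^{-1}u)=\lambda\rho u$, and so
$\mu_n\ip{\rho^{-1}u}{v_n}=\lambda\ip{\rho u}{v_n}$. Equivalently,
\begin{equation}\label{id2}
\Big(1-\frac{\lambda}{\mu_n}\Big)\ip{u}{v_n}
=\ip{(1-\rho^{-1})u}{v_n}+\frac{\lambda}{\mu_n}\ip{(\rho-1)u}{v_n}.
\end{equation}
Since $\lambda/\mu_n<1$, the inequalities of Bessel and H\"older give
\begin{equation}\label{weight}
\ell(u)\le\|(1-\rho^{-1})u\|+\|(\rho-1)u\|\le\|u\|_{q_0}\,\delta_q^{(1)} .
\end{equation}
For $\lambda>0$, (\ref{claim}) now follows from (P1).

\medskip\noindent
{\em Step 3: the zero eigenvalue.} It occurs only in the Neumann case, where it
is simple for both operators. By Parseval's identity,
\[
\ell(u_1)^2=1-|\ip{u_1}{v_1}|^2=\ell(v_1)^2 .
\]
For the first pair this vanishes, as $u_1$ and $v_1$ are both constant. For the
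second pair the equality allows us to take $E=\hat H$. Then
$|u_1|=|\phi(\Omega)|^{-1/2}$, so $\|u_1\|_{q_0}=\kappa$, and (\ref{weight})
gives (\ref{claim}). \hfill$\Box$

\medskip
Theorem~\ref{main} implies (\ref{old}) for every $s$, and it does not require
(P1) for $H$, which is assumed in \cite{BL}. One point about the Neumann
constant needs comment.

\begin{remark}{\rm
Our Neumann constant depends on $g$ through
$|\phi(\Omega)|=\|g\|_{L^1(\Omega)}$. This agrees with \cite[Lemma~3]{BL},
where the constant depends on $\|\psi_1[H]\|_{q_0}=\kappa$. The statement of
\cite[Theorem~5]{BL} lists $\|g\|_{L^{q_0}(\Omega)}$ instead, and the following
example shows that this has to be corrected.

Take $\Omega=\,]0,1[$, $A=1$ and $0<r<1/2$. Let $\phi'=1$, $\tilde\phi'=2$ on
$]0,r[$, let $\phi'=\tilde\phi'=r/(1-r)$ on $]r,1[$, and let $\phi(0)=0$. Then
$\|g\|_{L^\infty}=1$ and $\delta_s=O(r^{1/s})$. In the variable
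$\phi(x)/r\in\,]0,2[$, the operators $H,\hat H,K$ are $r^{-2}$ times fixed
operators with piecewise constant coefficients and piecewise trigonometric
eigenfunctions. Thus the hypotheses hold uniformly in $r$ with $\alpha=1/2$,
$\gamma=1/4$, $q_0=\infty$. As $r\to0$, the left-hand side of (\ref{old}) tends
to the distance between the projectors onto the spans of $1$ and $w^{-1}$,
which is a positive number independent of $r$.}
\end{remark}

We turn to eigenvalues and eigenfunctions. Let $X,Y$ be non-negative
Hilbert--Schmidt operators of infinite rank, with positive eigenvalues
$x_1\ge x_2\ge\dots$ and $y_1\ge y_2\ge\dots$. The Hoffman--Wielandt inequality
\cite{HW,BE} states that
\begin{equation}\label{hw}
\sum_{n=1}^\infty(x_n-y_n)^2\le\|X-Y\|_{\cC^2}^2 .
\end{equation}
The operators $(H+1)^{-k}$ and $(K+1)^{-k}$ are Hilbert--Schmidt by
(\ref{growth}), so we obtain the next result at once.

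\begin{theorem}\label{values} {\bf (stability of eigenvalues)}
Under the hypotheses of Theorem~\ref{main},
\[
\bigg(\sum_{n=1}^\infty\big[(\lambda_n[\tilde L]+1)^{-k}
-(\lambda_n[L]+1)^{-k}\big]^2\bigg)^{1/2}\le c_0\,\delta_q(\phi,\tilde\phi).
\]
\end{theorem}

For eigenfunctions we use a standard residual argument.

\begin{lemma}\label{select}
Let $X,Y$ be as in {\rm (\ref{hw})}. Let $\nu>0$ be an eigenvalue of $X$ at
distance $d$ from the rest of its spectrum, and let $\Lambda=\{l: x_l=\nu\}$.
If $(v_l)_{l\in\Lambda}$ is orthonormal and $Yv_l=y_lv_l$, then
${\rm Ker}(X-\nu)$ has an orthonormal basis $(u_l)_{l\in\Lambda}$ with
$\|u_l-v_l\|\le4d^{-1}\|X-Y\|_{\cC^2}$.
\end{lemma}
{\em Proof.} Let $P$ be the orthogonal projector onto ${\rm Ker}(X-\nu)$, and
let $J$ be the isometry that sends the standard basis $(e_l)$ of
$\mathbb{C}^\Lambda$ to $(v_l)$. From $(X-\nu)v_l=(X-Y)v_l+(y_l-x_l)v_l$ and
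(\ref{hw}) we get
\[
d\,\|(I-P)J\|_{\cC^2}\le\|(X-\nu)J\|_{\cC^2}\le2\|X-Y\|_{\cC^2}.
\]
Write $PJ=U|PJ|$ with $U$ unitary from $\mathbb{C}^\Lambda$ onto
${\rm Ker}(X-\nu)$. The eigenvalues $\sigma_l$ of $|PJ|$ lie in $[0,1]$, so
\[
\|PJ-U\|_{\cC^2}^2=\sum_l(1-\sigma_l)^2\le\sum_l(1-\sigma_l^2)
=\|(I-P)J\|_{\cC^2}^2 .
\]
Thus $\|J-U\|_{\cC^2}\le2\|(I-P)J\|_{\cC^2}$, and we take $u_l=Ue_l$.
\hfill$\Box$

\medskip
From now on eigenfunctions are extended by zero to $\R^N$. For
$f\in L^2(\R^N)$ we write $\Gamma f=g^{1/2}f\circ\phi$ and
$\tilde\Gamma f=\tilde g^{1/2}f\circ\tilde\phi$.

\begin{theorem}\label{functions} {\bf (stability of eigenfunctions)}
Under the hypotheses of Theorem~\ref{main}, let
$\lambda=\lambda_n[L]=\dots=\lambda_{n+m-1}[L]$ have multiplicity $m$. Let
$\tilde\psi_l$, $n\le l\le n+m-1$, be orthonormal eigenfunctions of $\tilde L$
with eigenvalues $\lambda_l[\tilde L]$. Then there are orthonormal
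eigenfunctions $\psi_l$ of $L$ with eigenvalue $\lambda$ such that
\[
\|\psi_l-\tilde\psi_l\|_{L^2(\R^N)}\le c\,\delta_q(\phi,\tilde\phi)
+\|(\Gamma-\tilde\Gamma)\psi_l\|_{L^2(\Omega)}
+\|(\Gamma-\tilde\Gamma)\tilde\psi_l\|_{L^2(\Omega)},
\]
where $c$ depends only on $c_0$, $k$, $\lambda$ and the adjacent eigenvalues of
$L$. The same holds with $L$ and $\tilde L$ exchanged.
\end{theorem}
{\em Proof.} Apply Lemma~\ref{select} with $X=(H+1)^{-k}$, $Y=(K+1)^{-k}$,
$\nu=(\lambda+1)^{-k}$ and $v_l=w^{-1}\tilde\psi_l\circ\tilde\phi$. Put
$\psi_l=u_l\circ\phi^{(-1)}$. By Theorem~\ref{main},
\[
\|\Gamma\psi_l-\tilde\Gamma\tilde\psi_l\|_{L^2(\Omega)}=\|u_l-v_l\|
\le4c_0d^{-1}\delta_q .
\]
A change of variables then gives
\[
\|\psi_l-\tilde\psi_l\|_{L^2(\phi(\Omega))}
=\|\Gamma\psi_l-\Gamma\tilde\psi_l\|_{L^2(\Omega)}
\le4c_0d^{-1}\delta_q+\|(\Gamma-\tilde\Gamma)\tilde\psi_l\|_{L^2(\Omega)} .
\]
In the same way the norm in $L^2(\tilde\phi(\Omega))$ is at most
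$4c_0d^{-1}\delta_q+\|(\Gamma-\tilde\Gamma)\psi_l\|_{L^2(\Omega)}$. Add the two
bounds. For the last assertion, exchange $X$ and $Y$. \hfill$\Box$

\section{An application to domains with outward cusps}
\label{cusps}

Let $N\ge2$ and $0<\beta\le1$, and write $x=(\bar x,x_N)$ and $t=1-x_N$. Let
$\Omega$ be a bounded domain whose intersection with the cube $]-1,1[^N$ is the
part of the cube where $t>|\bar x|^\beta$. For $0<s\le1$ and $0<\epsilon<1/2$
set
\[
G_s=\{x:\ |\bar x|^\beta<t<s\},\qquad
\Omega_\epsilon=\Omega\setminus\overline{G_\epsilon}.
\]
Let $L$ and $L_\epsilon$ be the Dirichlet Laplacians on $\Omega$ and
$\Omega_\epsilon$. On $L^2(\Omega)$ we consider $X=(L+1)^{-1}$ and
$Y=(L_\epsilon+1)^{-1}\oplus0$. Here formula (\ref{double}) can be used
directly, with no transformation of the domain.

We need two classical bounds for the eigenvalues and normalized eigenfunctions
of the Dirichlet Laplacian on an arbitrary bounded open set $D\subset\R^N$; see
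\cite{LY} and \cite[Example~2.1.8]{Da}:
\begin{equation}\label{classical}
\lambda_n\ge c_N(n/|D|)^{2/N},\qquad
\|\psi_n\|_{L^\infty(D)}\le C_N\lambda_n^{N/4}.
\end{equation}

\begin{theorem}\label{cusp}
For every integer $k>1+N/2$ there is $c$, depending only on $N$, $\beta$, $k$
and $|\Omega|$, such that
\[
\bigg(\sum_{n=1}^\infty\big[(\lambda_n[L_\epsilon]+1)^{-k}
-(\lambda_n[L]+1)^{-k}\big]^2\bigg)^{1/2}
\le\|X^k-Y^k\|_{\cC^2}\le c\,|\Omega\setminus\Omega_\epsilon|^{1/2}.
\]
Moreover, let $\lambda=\lambda_n[L]=\dots=\lambda_{n+m-1}[L]$ have multiplicity
$m$. For any orthonormal eigenfunctions $\psi_l[L_\epsilon]$,
$n\le l\le n+m-1$, there are orthonormal eigenfunctions $\psi_l[L]$ with
\[
\|\psi_l[L_\epsilon]-\psi_l[L]\|_{L^2(\Omega)}
\le c'|\Omega\setminus\Omega_\epsilon|^{1/2},
\]
where $c'$ depends in addition on $\lambda$ and the adjacent eigenvalues of
$L$.
\end{theorem}
{\em Proof.} {\em Step 1.} Let $f$ be real with $|f|\le1$, and let $z=Xf$.
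Define $b=2t-t^2$ on $G_1$ and $b=1$ elsewhere in $\Omega$. Then
$b\in C^1(\Omega)$, $0\le b\le1$, and $-\Delta b+b\ge1$ weakly. The weak maximum
principle gives $|z|\le b$. In particular $|z|\le1$ in $\Omega$ and
$|z|\le4\epsilon$ in $G_{2\epsilon}$.

Let $\chi=\min\{1,2-t/\epsilon\}$ on $G_{2\epsilon}$ and $\chi=0$ elsewhere in
$\Omega$. The function $Yf$ is the $W^{1,2}$-orthogonal projection of $z$ onto
$W^{1,2}_0(\Omega_\epsilon)$, and $(1-\chi)z$ belongs to this subspace. Testing
$-\Delta z+z=f$ with $\chi^2z$, we therefore obtain
\[
\|(X-Y)f\|_{L^2(\Omega)}^2\le\|\chi z\|_{W^{1,2}(\Omega)}^2
=\int_\Omega\big(\chi^2fz+|\nabla\chi|^2z^2\big)\,dx\le17\,|G_{2\epsilon}| .
\]
By scaling,
$|G_{2\epsilon}|=2^{1+(N-1)/\beta}|\Omega\setminus\Omega_\epsilon|$.

\medskip\noindent
{\em Step 2.} Let $(u_m)$ and $(v_n)$ be real orthonormal eigenbases of $X$ and
$Y$, with eigenvalues $x_m$ and $y_n$. For $x,y\ge0$ we have
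$(x^k-y^k)^2\le k^2(x^{2k-2}+y^{2k-2})(x-y)^2$. Hence (\ref{double}), applied
to $X^k$ and $Y^k$, and Parseval's identity give
\[
\|X^k-Y^k\|_{\cC^2}^2\le k^2\sum_mx_m^{2k-2}\|(X-Y)u_m\|_{L^2(\Omega)}^2
+k^2\sum_ny_n^{2k-2}\|(X-Y)v_n\|_{L^2(\Omega)}^2 .
\]
The kernel of $Y$ does not contribute, since $k\ge2$. By Step~1 and
(\ref{classical}), the right-hand side is at most a constant times
\[
|\Omega\setminus\Omega_\epsilon|\sum_{n=1}^\infty n^{1-4(k-1)/N},
\]
and the series converges because $k>1+N/2$. The remaining assertions follow
from (\ref{hw}) and Lemma~\ref{select}. \hfill$\Box$

\end{document}
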